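# Mixing by steady planar flows from one differentiated identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Li and Zhang proved three theorems on autonomous planar Hamiltonian flows: sharp $(1+t)^{-1}$ mixing in $H^{-1}$, the same rate for a geometric mixing scale, and a first-order expansion for the length of transported curves. We give short, self-contained proofs of all three at full strength. The starting point is the derivative of the identity $\Phi_t(x)=\Phi_{t-nT(x)}(x)$, where $T$ is the period. We use no action-angle coordinates, Fourier series, moving frames or asymptotics of the period.

## 1. Statements

The setting is that of [HLZ]. Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain, let $H\in C^2(\mathbb R^2)$ vanish on $\partial\Omega$, and put $V=(\partial_2H,-\partial_1H)$ on $\overline\Omega$. We write $V\in C^k(\overline\Omega)$ if $V$ has a $C^k$ extension to a neighbourhood of $\overline\Omega$. This always holds for $k=1$.

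Let $\Phi_t$ be the flow of $V$ on $\overline\Omega$, and define

$$T(x)=\inf\{t>0:\Phi_tx=x\},\qquad P=\{0<T<\infty\},\qquad \operatorname{Orb}(E)=\bigcup_{t\in\mathbb R}\Phi_t(E).$$

Thus $T=0$ exactly at the equilibria. The solution of $\partial_t\theta+V\cdot\nabla\theta=0$ with datum $\theta_0$ is $\theta(t)=\theta_0\circ\Phi_{-t}$. The orbit average of a function $g$ is

$$\bar g(x)=\frac1{T(x)}\int_0^{T(x)}g(\Phi_sx)\,ds\qquad(x\in P),$$

extended by zero outside $P$. The first two theorems concern open sets $A\subset\Omega$ satisfying

$$d\big(A,\{T=0\}\cup\{T=\infty\}\big)>0,\qquad \inf_A|\nabla T|>0. \tag{S}$$

**Theorem 1 (functional mixing).** *Let $V\in C^2(\overline\Omega)$ and let $A$ satisfy (S). There are $c,C>0$ such that, for every $\theta_0\in H^1(\Omega)$ vanishing outside $A$ and every $t\ge0$,*

$$\frac c{1+t}\|\theta_0-\bar\theta_0\|_{H^{-1}(\Omega)}\le\|\theta(t)-\bar\theta_0\|_{H^{-1}(\Omega)}\le\frac C{1+t}\|\theta_0-\bar\theta_0\|_{H^1(\Omega)}.$$

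The mixing scale $\operatorname{mix}(t,A)$ of [HLZ] is the infimum of those $\varepsilon>0$ for which

$$\inf_{x\in\operatorname{Orb}(A)}|B_\varepsilon(x)\cap\Phi_t(A)|>0.$$

**Theorem 2 (geometric mixing).** *Let $A$ be a Lipschitz subdomain that satisfies (S) and whose closure is not invariant under the flow. There are $c,C>0$ such that*

$$\frac c{1+t}\le\operatorname{mix}(t,A)\le\frac C{1+t}\qquad(t\ge0).$$

The third theorem allows equilibria, under the following hypothesis of [HLZ].

**(A2)** $H$ has finitely many critical points in $\overline\Omega$. At each such point $p$ there are a real number $m\ge1$ and a nonsingular symmetric matrix $S$ such that, as $y\to0$,

$$H(p+y)-H(p)=\tfrac12|y|^{m-1}\,y\cdot Sy+\rho(y),\qquad \|D^j\rho(y)\|=o(|y|^{m+1-j})\quad(j=0,1,2).$$

For a Lipschitz curve $\gamma_0:[0,1]\to\overline\Omega$, let $\gamma_t=\Phi_t\circ\gamma_0$ and let $|\gamma_t|$ be its length. Put

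$$F(\alpha,t)=\big|\gamma_0'(\alpha)\cdot\nabla\ln T(\gamma_0(\alpha))\big|\,\big|V(\gamma_t(\alpha))\big|$$

if $\gamma_0(\alpha)\in P$, and $F(\alpha,t)=0$ otherwise.

**Theorem 3 (length of curves).** *Assume (A2) and let $\delta>0$. There is $C=C(\Omega,V,\delta)$ such that, whenever $d(\gamma_0,\{T=\infty\})\ge\delta$ and $t\ge0$,*

$$\Big|\,|\gamma_t|-t\int_0^1F(\alpha,t)\,d\alpha\Big|\le C|\gamma_0|,\qquad \int_0^1F(\alpha,t)\,d\alpha\le C|\gamma_0|.$$

## 2. Previous work and what is new

These are Theorems 1.2, 1.5 and 1.7 of Hu, Li and Zhang [HLZ], who assume (A2) in all three and take $A$ connected. Their proofs use period asymptotics at centres, a moving-frame formula for $D\Phi_t$, an action-angle chart, and Fourier series in the angle.

The rate $1/t$ has an earlier history.

- Bonicatto and Marconi [BM] proved lower bounds of this order for autonomous planar BV fields.
- Bruè, Coti Zelati and Marconi [BCM] constructed action-angle charts for $C^2$ Hamiltonians and used them to prove linear growth of $D\Phi_t$ and correlation estimates. They obtain the rate $1/t$ for the cellular flow away from its equilibria.
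- The commuting vector field method gives the shortest proof of the upper bound that I know. See Coti Zelati [C] for shear flows, and Chaturvedi and Luk [CL] and Moreno, Rioseco and Van Den Bosch [MRV] for integrable systems. The argument in [MRV] avoids Fourier series, but starts from an equation already in action-angle form.
- Liss and Luan [LL] give a proof by stretching of curves, for parallel shear flows.

To reach Theorem 1 by any of these upper-bound arguments, one must first show that $\operatorname{Orb}(A)$ is an annulus, construct a global chart, bound the chart and its inverse, and transfer the measure, averages and norms.

**What is new is the proof.** It makes three simplifications.

1. The chart is eliminated. The upper bound in Theorem 1 is one chain rule and one integration by parts in the original variables. The upper bound in Theorem 2 follows from the intermediate value theorem.
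2. The remainder in the expansion of $D\Phi_t$ is identified exactly: it is a convex combination of two Jacobians at times within one period of zero (Lemma 5). This replaces the moving-frame analysis of [HLZ, §§3.1–3.2] and gives an explicit constant.
3. Near a centre, only $\int_0^T\|DV\|\,dt$ then needs a bound, and this is controlled by the total turning angle $2\pi$. No estimates on $T$, $\nabla T$ or speed ratios are needed there.

The proofs also show that Theorems 1 and 2 do not need (A2), and that Theorem 1 does not need $A$ connected.

Several underlying ideas are known. The formula $D\Phi_T=I-V\otimes\nabla T$ is classical and is used in [HLZ]. Comparing orbits after a whole number of periods appears in [BCM], and matching phases along a transverse segment appears in [HLZ, §5]. Writing the datum as a derivative along the flow before using the shear follows the treatment of coboundaries by Forni and Ulcigrai [FU, Lemma 18]. It is also the mechanism of the vector field method.

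No result of these papers is used below. Besides basic ODE theory and Sobolev calculus, we use two textbook facts [AF, Chapters 3 and 4]:

- For every open set $U$, the space $C^1(U)\cap H^1(U)$ is dense in $H^1(U)$.
- For a bounded Lipschitz domain $A\subset\mathbb R^2$, there are $r_0>0$ and $\beta\in(0,\pi/2)$ such that every point of $A$ is the vertex of a closed sector of radius $r_0$ and opening $2\beta$ contained in $A$.

## 3. The shear identity

Fix a compactly supported $C^k$ extension of $V$ to $\mathbb R^2$, with $k=2$ for Theorem 1 and $k=1$ otherwise. Its flow is $C^k$ in $(t,x)$. Near a boundary point where $V\ne0$, the boundary coincides with the regular arc $\{H=0\}$, to which $V$ is tangent. Hence the flow preserves $\partial\Omega$ and $\Omega$. On $\overline\Omega$ it preserves $H$ and area.

We include the standard proof that the period is regular.

**Lemma 4.** *The set $P$ is relatively open in $\overline\Omega$, and on $P$ the period $T$ is locally the restriction of a $C^k$ function.*

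*Proof.* Let $p\in P$. Since $V(p)\ne0$, the implicit function theorem gives a $C^k$ function $\tau$ near $p$ with

$$\tau(p)=T(p),\qquad V(p)\cdot(\Phi_{\tau(x)}x-x)=0.$$

The map $y\mapsto(H(y),V(p)\cdot y)$ is injective near $p$, because $\nabla H(p)$ and $V(p)$ are independent. For $x\in\overline\Omega$ near $p$, it takes the same value at $x$ and at $\Phi_{\tau(x)}x$, so these points coincide. Thus $x\in P$ and $\tau(x)=nT(x)$ for an integer $n=n(x)\ge1$.

If $n\ge2$, then $x$ has the period $\lfloor n/2\rfloor T(x)\in[\tau(x)/3,\tau(x)/2]$. If this happened along a sequence $x\to p$, then $p$ would have a period in $[T(p)/3,T(p)/2]$, which is impossible. So $T=\tau$ near $p$. ∎

Derivatives of $T$, and identities involving them, extend from $P\cap\Omega$ to $P$ by continuity. Write $v\otimes w=vw^\top$, and for $x\in P$ put

$$a(x)=\nabla\ln T(x),\qquad \Lambda(x)=\int_0^{T(x)}\|DV(\Phi_sx)\|\,ds,\qquad L=\max_{\overline\Omega}\|DV\|.$$

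The symbol $D\Phi_s$ always means the spatial derivative at fixed time $s$.

**Lemma 5.** *For $x\in P$ and $t\in\mathbb R$,*

$$D\Phi_t(x)=G_t(x)-t\,V(\Phi_tx)\otimes a(x), \tag{1}$$

*where*

$$\|G_t(x)\|\le e^{\Lambda(x)},\qquad |V(\Phi_tx)|\,|a(x)|\le Le^{\Lambda(x)}. \tag{2}$$

*Proof.* For each integer $n$, the identity $\Phi_t(x)=\Phi_{t-nT(x)}(x)$ holds throughout $P$. Differentiating it in $x$ gives

$$D\Phi_t=D\Phi_{t-nT}-n\,V(\Phi_tx)\otimes\nabla T. \tag{3}$$

Now fix $x$ and write $t/T=n+\sigma$ with $n\in\mathbb Z$ and $0\le\sigma<1$. Average (3) for $n$ and for $n+1$, with weights $1-\sigma$ and $\sigma$. This gives (1) with

$$G_t=(1-\sigma)\,D\Phi_{\sigma T}+\sigma\,D\Phi_{(\sigma-1)T}.$$

Since $\partial_sD\Phi_s=DV(\Phi_sx)\,D\Phi_s$, Grönwall's inequality gives $\|D\Phi_s\|\le e^\Lambda$ for $|s|\le T$. This proves the first bound. Subtracting the same two instances of (3) gives

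$$V(\Phi_tx)\otimes\nabla T=-\int_{(\sigma-1)T}^{\sigma T}\partial_sD\Phi_s\,ds.$$

The right side has norm at most $TLe^\Lambda$, which proves the second bound. ∎

We also use the flow rescaled to have period one,

$$R_s(x)=\Phi_{sT(x)}(x).$$

By Lemma 4 it is $C^1$ in $(s,x)\in\mathbb R\times P$. If $E\subset P$ is compact, then so is $\operatorname{Orb}(E)=\{R_sx:0\le s\le1,\ x\in E\}$. By continuity and Lemma 5, on $\operatorname{Orb}(E)$ we have

$$T+T^{-1}+|\nabla T|+\|DR_s\|+\|G_t\|\le C,\qquad \|D\Phi_t\|\le C(1+|t|) \tag{4}$$

for all $s\in[0,1]$ and $t\in\mathbb R$.

Finally, let $Q=\{x\in P:\nabla T(x)\ne0\}$. This set is relatively open in $\overline\Omega$. It is invariant, because $T\circ\Phi_t=T$ and $D\Phi_t$ is invertible. Condition (S) says that $\overline A\subset Q$.

## 4. Proof of Theorem 1

Put $f=\theta_0-\bar\theta_0$ and $f_t=f\circ\Phi_{-t}=\theta(t)-\bar\theta_0$. For an open set $U$ we use the norm

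$$\|h\|_{H^{-1}(U)}=\sup\Big\{\int_Uh\varphi:\ \varphi\in C^1_c(U),\ \|\varphi\|_{H^1}\le1\Big\}.$$

**Localization.** Every $f_t$ vanishes outside the compact set $K=\operatorname{Orb}(\overline A)\subset Q$. Choose an open neighbourhood $N$ of $K$ in $\mathbb R^2$ with $\overline N\cap\overline\Omega\subset Q$, and put $U=\operatorname{Orb}(N\cap\Omega)$. Then $U$ is open and invariant, $\overline U\subset Q$, and (4) holds on $U$.

Multiplying test functions by a fixed $\chi\in C_c^\infty(N)$ with $\chi=1$ on $K$ shows that

$$\|f_t\|_{H^{-1}(U)}\le\|f_t\|_{H^{-1}(\Omega)}\le C\|f_t\|_{H^{-1}(U)}.$$

We may therefore take all norms and integrals over $U$.

**Lower bound.** For $\varphi\in C_c^1(U)$, preservation of area and (4) give

$$\int f\varphi=\int f_t\,(\varphi\circ\Phi_{-t})\le C(1+t)\,\|f_t\|_{H^{-1}}\|\varphi\|_{H^1}.$$

Hence $\|f\|_{H^{-1}}\le C(1+t)\|f_t\|_{H^{-1}}$.

**A primitive along the flow.** For $j=0,1$ define

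$$M_jg(x)=\int_0^1s^j\,g(R_sx)\,ds,$$

so that $M_0g=\bar g$. Let $T^*=\sup_UT$. By (4) and the substitution $\tau=sT(x)$,

$$|M_jg|\le C\int_0^{T^*}|g|\circ\Phi_\tau\,d\tau,\qquad |\nabla M_jg|\le C\int_0^{T^*}|\nabla g|\circ\Phi_\tau\,d\tau,$$

where $g\in C^1(U)$ in the second inequality. Each $\Phi_\tau$ preserves area. Minkowski's inequality and density therefore show that $M_j$ is bounded on $L^2(U)$ and on $H^1(U)$. In particular $f\in H^1(U)$, and also $f\in H^1(\Omega)$ since $f$ vanishes outside $K$.

The period is constant on orbits, so $(TM_1g)(\Phi_\tau x)=T\int_0^1s\,g(\Phi_{\tau+sT}x)\,ds$. For $g\in C^1(U)$, differentiation at $\tau=0$ gives

$$V\cdot\nabla(TM_1g)=\int_0^1s\,\partial_s(g\circ R_s)\,ds=g-\bar g.$$

By density, $V\cdot\nabla(TM_1g)=g-\bar g$ for all $g\in H^1(U)$. Since $\bar f=0$, the function $u=TM_1f$ satisfies

$$V\cdot\nabla u=f,\qquad \|u\|_{H^1}\le C\|f\|_{H^1}. \tag{5}$$

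**Upper bound.** Let $X=a/|a|^2$. Since $T$ is $C^2$ and $\overline U\subset Q$, both $X$ and $DX$ are continuous and bounded on $U$. By (1),

$$D\Phi_{-t}\,X=t\,V\circ\Phi_{-t}+G_{-t}X.$$

The chain rule and (5) now give

$$t\,f_t=X\cdot\nabla(u\circ\Phi_{-t})-(G_{-t}X)\cdot\big((\nabla u)\circ\Phi_{-t}\big).$$

Multiply by $\varphi\in C_c^1(U)$ and integrate by parts:

$$t\int f_t\,\varphi=-\int(u\circ\Phi_{-t})\operatorname{div}(\varphi X)-\int\varphi\,(G_{-t}X)\cdot\big((\nabla u)\circ\Phi_{-t}\big).$$

By (4), Cauchy–Schwarz and preservation of area, the right side is at most $C\|u\|_{H^1}\|\varphi\|_{H^1}$. Hence $t\|f_t\|_{H^{-1}}\le C\|f\|_{H^1}$. Adding the trivial bound $\|f_t\|_{H^{-1}}\le\|f\|_{L^2}$ completes the proof. ∎

## 5. Proof of Theorem 2

First,

$$\operatorname{mix}(t,A)=\sup_{x\in\operatorname{Orb}(A)}d(x,\Phi_t(A)). \tag{6}$$

Indeed, if $\varepsilon$ is smaller than this supremum, some disc $B_\varepsilon(x)$ with $x\in\operatorname{Orb}(A)$ misses $\Phi_t(A)$. If $\varepsilon$ is larger, then the continuous function $x\mapsto|B_\varepsilon(x)\cap\Phi_t(A)|$ is positive on the compact closure of $\operatorname{Orb}(A)$, because $\Phi_t(A)$ is open. It therefore has a positive minimum.

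We apply (4) with $E=\overline A$.

**Lower bound.** If $\operatorname{Orb}(A)\subset\overline A$, then $\overline A$ would be invariant by continuity. So the open set $\operatorname{Orb}(A)\setminus\overline A$ contains a closed disc $B$, with centre $p$ and radius $b>0$.

Let $y\in\Phi_t(A)$. The map $\Phi_{-t}$ sends the segment from $\Phi_tp$ to $y$ to a curve that starts at $p$ and leaves $B$. Up to its first point on $\partial B$, this curve has length at least $b$. The corresponding part of the segment lies in $\Phi_t(B)\subset\operatorname{Orb}(A)$, so (4) gives

$$b\le C(1+t)\,|y-\Phi_tp|.$$

Taking $x=\Phi_tp$ in (6) proves the lower bound.

**Upper bound.** Let $\omega=1/T$. On $\overline A$, the gradient $\nabla\omega$ is uniformly continuous and bounded away from zero. The interior sector at a point $p\in A$ has opening $2\beta$, so it contains a unit direction $\nu$ with $|\nu\cdot\nabla\omega(p)|\ge|\nabla\omega(p)|\sin\beta$. Hence there are $r,\kappa>0$, independent of $p$, such that

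$$p+s\nu\in A,\qquad \Big|\frac d{ds}\,\omega(p+s\nu)\Big|\ge\kappa\qquad(0\le s\le r).$$

Let $t\ge1/(\kappa r)$ and $x\in\operatorname{Orb}(A)$. Write $x=R_\sigma p$ with $p\in A$ and $\sigma\in[0,1]$. As $s$ runs over $[0,1/(\kappa t)]$, the number $t\,\omega(p+s\nu)$ covers an interval of length at least $1$. So some point $z=p+s\nu$ of this segment satisfies $t\,\omega(z)\in\sigma+\mathbb Z$. Then $\Phi_tz=R_\sigma z$, and (4) gives

$$d(x,\Phi_t(A))\le|R_\sigma p-R_\sigma z|\le C|p-z|\le\frac C{\kappa t}.$$

For $t\le1/(\kappa r)$, use $\operatorname{mix}(t,A)\le\operatorname{diam}\Omega$. ∎

## 6. Proof of Theorem 3

Let $K_\delta=\{x\in\overline\Omega:d(x,\{T=\infty\})\ge\delta\}$, where the distance to the empty set is $\infty$.

**Lemma 6.** *Under (A2), $\Lambda$ is bounded on $K_\delta\cap P$.*

*Proof.* The set $K_\delta$ is compact and consists of points of $P$ and equilibria. The function $\Lambda$ is continuous on $P$. It therefore suffices to show, for each equilibrium $p$, that either $\Lambda$ is bounded near $p$ or $p\notin K_\delta$.

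Use polar coordinates $x=p+re$, with $e=(\cos\vartheta,\sin\vartheta)$. Put $h=H-H(p)$ and $q(\vartheta)=\frac12\,e\cdot Se$. By (A2), uniformly in $\vartheta$ as $r\to0$,

$$h=r^{m+1}\big(q+o(1)\big),\qquad \partial_rh=r^m\big((m+1)q+o(1)\big),\qquad \partial_\vartheta h=r^{m+1}\big(q'+o(1)\big).$$

In $\overline\Omega$ we also have $\|DV\|=O(r^{m-1})$, and the equations of motion are

$$r\dot r=\partial_\vartheta h,\qquad r\dot\vartheta=-\partial_rh.$$

*Case 1: $S$ is definite.* Then $q$ never vanishes. On a small punctured disc $0<r\le r_1$ we have $|h|\ge cr^{m+1}$ and $|\partial_rh|\ge cr^m$. Consequently $\dot\vartheta\ne0$ and $\|DV\|\le C|\dot\vartheta|$ there.

If $x\in P$ is close enough to $p$, then $|h(x)|<cr_1^{m+1}$, so its orbit stays in this punctured disc. The orbit meets each ray from $p$ in at most one point, because $h$ is strictly monotone along rays in the disc. The monotone angle $\vartheta$ therefore changes by at most $2\pi$ during one least period, and

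$$\Lambda(x)\le C\int_0^{T(x)}|\dot\vartheta|\,dt\le2\pi C.$$

*Case 2: $S$ is indefinite.* Let $Z=\{x\in\overline\Omega:h(x)=0,\ 0<r\le r_1\}$. This set accumulates at $p$. If $p\in\Omega$, this holds because $h$ changes sign on every small circle about $p$. If $p\in\partial\Omega$, it holds because $h=0$ on $\partial\Omega$.

On $Z$ we have $q=o(1)$, while $4q^2+(q')^2=|Se|^2$ is bounded away from zero. Thus $\dot r\ne0$ on $Z$ if $r_1$ is small.

Follow the orbit of a point of $Z$ in the time direction in which $r$ decreases. It conserves $h$ and cannot reach the equilibrium $p$, and $\dot r$ cannot change sign in $Z$. So it stays in $Z$, with $r$ strictly decreasing for all time, and is not periodic. Hence $Z\subset\{T=\infty\}$ and $p\notin K_\delta$. ∎

To prove Theorem 3, let $\Lambda^*$ be a bound for $\Lambda$ on $K_\delta\cap P$. It depends only on $\Omega$, $V$ and $\delta$. For almost every $\alpha$ we have $\gamma_t'=D\Phi_t(\gamma_0)\,\gamma_0'$. Where $\gamma_0(\alpha)\in P$, formulas (1) and (2) give

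$$\big|\,|\gamma_t'(\alpha)|-tF(\alpha,t)\big|\le e^{\Lambda^*}|\gamma_0'(\alpha)|,\qquad F(\alpha,t)\le Le^{\Lambda^*}|\gamma_0'(\alpha)|.$$

On the remaining set of parameters, $\gamma_0$ takes values in the finite set of equilibria. So $\gamma_0'=0$ almost everywhere on that set, and both inequalities hold there too. Integrating over $[0,1]$ proves Theorem 3 with $C=\max(1,L)\,e^{\Lambda^*}$. ∎
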